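\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\alb}{\operatorname{alb}}
\newcommand{\dv}{\operatorname{div}}

\title{Designs of Optimal Order as Galois Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $N\geq C_dt^d$, the sphere $S^d$ has an algebraic point of degree
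$N$ whose Galois conjugates are real and form a spherical $t$-design. The
optimal order of Bondarenko, Radchenko, and Viazovska is therefore attained
by designs defined over $\Q$. We determine the smooth affine $\Q$-varieties
with compact connected real locus on which this order is attained for all
measures with rational moments and density bounded above and below. The only
obstruction comes from the Albanese variety and its rational points. When
it is present, some such measure requires exponentially many nodes.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $\mu$ be a probability measure on a compact set $Z\subset\R^M$. We call
a nonempty finite set $X\subset Z$ a $t$-design if
\[
 \frac1{|X|}\sum_{x\in X}p(x)=\int_Zp\,d\mu
\]
whenever $p$ is a polynomial of degree at most $t$. The uniform measure on
$S^d\subset\R^{d+1}$ gives the spherical designs of Delsarte, Goethals, and
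Seidel~\cite{DGS}, which have at least $c_dt^d$ points. Korevaar and
Meyers~\cite{KM} conjectured that this order is attained. Bondarenko,
Radchenko, and Viazovska~\cite{BRV} proved the conjecture, and Etayo, Marzo,
and Ortega-Cerd\`a~\cite{EMO} extended it to compact algebraic manifolds.
Both proofs are topological and do not control the arithmetic of the nodes.

Bannai asked which spaces and measures admit designs with rational nodes at
every strength; see Cui, Xia, and Xiang~\cite[Section~1.2]{CXX}.
Xiang~\cite{Xiang} constructed spherical designs over real abelian fields.
Misawa, Sawa, and \v{S}piranec~\cite{MSS} recently proved that rational
designs exist on spheres, orthogonal and unitary groups, and Grassmannians.
Rational nodes are, however, incompatible with the optimal order. Cheng, Hu,
and Yu~\cite{CHY} showed that the size of a rational $t$-design on the circle
is divisible by an integer of size $t^{(1/2+o(1))t}$, whereas $t+1$ real
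points suffice.

A finite set can be defined over $\Q$ without each of its points being
rational. Call a design \emph{Galois-stable} if its points are algebraic and
are permuted by $\operatorname{Gal}(\overline\Q/\Q)$. Equivalently, it is the
set of all complex solutions of a system of rational polynomial equations.
Call it an \emph{orbit design} if the permutation action is transitive. We
show that on spheres this requirement costs only a constant factor and
imposes no divisibility condition.

\begin{theorem}\label{thm:sphere}
For each $d\geq1$ there is a constant $C_d$ with the following property. For
all $t\geq1$ and $N\geq C_dt^d$, there are a totally real number field $K$ of
degree $N$ and a point $x\in S^d(K)$ whose $N$ conjugates are distinct and
form a spherical $t$-design. In particular,
\[
 \operatorname{Tr}_{K/\Q}\,p(x)=N\int_{S^d}p\,d\mu
 \qquad(p\in\Q[x_0,\ldots,x_d],\ \deg p\leq t).
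\]
\end{theorem}

Our general setting is a smooth, geometrically irreducible, closed
subvariety $U\subset\mathbb A^M$ over $\Q$, of dimension $d\geq1$, whose real
locus $Z=U(\R)$ is nonempty, compact, and connected. It need not have a
rational point. The moments of $\mu$ are the integrals of the monomials.
For orbit designs, Bannai's question has the following answer.

\begin{theorem}\label{thm:existence}
Let $\mu$ be a probability measure with support $Z$. Orbit designs exist at
every strength if and only if all moments of $\mu$ are rational.
\end{theorem}

The size of these designs depends on the arithmetic of $U$. Let $V$ be a
smooth projective compactification of $U$ over $\Q$, and let $A$ be its
Albanese variety. Write $A'$ for the identity component of the closure of
$A(\Q)$ in $A(\R)$, and form the compact torus
\[
 T=A(\R)^0/A'.
\]
A base point $z_0\in Z$ gives a map $a\colon Z\to T$, $a(z)=\alb(z-z_0)$. We
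consider the condition
\begin{equation}\label{eq:A}
 a^*\colon H^1(T,\R)\longrightarrow H^1(Z,\R)\quad\text{is injective}.
 \tag{A}
\end{equation}
It holds if $V$ has no nonzero holomorphic $1$-form, and also if $A(\Q)$ is
dense in $A(\R)$.

A probability measure on $Z$ is \emph{admissible} if its moments are rational
and its density with respect to Riemannian volume lies between two positive
constants. Let $m$ be the least degree of a closed point of $U$. An integer
$N\geq1$ is \emph{permitted} if $m=1$ or $4m\mid N$.

\begin{theorem}\label{thm:main}
The following dichotomy holds.
\begin{enumerate}
\item If \eqref{eq:A} holds, then for each admissible measure there is a
constant $C$ such that, for all $t\geq1$ and all permitted $N\geq Ct^d$, there
is an orbit $t$-design with exactly $N$ points.
\item If \eqref{eq:A} fails, then there are an admissible measure and a
constant $c>0$ such that, for all $t\geq1$, every Galois-stable $t$-design has
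at least $ce^{ct}$ points.
\end{enumerate}
\end{theorem}

The order $t^d$ in (1) cannot be lowered even for real designs. Part (1)
applies to $SO(n)$, $U(n)$, and Grassmannians, and also to surfaces of general
type. These theorems do not produce rational nodes, and they leave Bannai's
problem open in its original form. We do not compute the constants.

The proof places a real design on a curve whose genus is a small multiple of
the number of nodes. Within one linear system on such a curve, the design
equations become linear after taking a logarithm. It remains to make the
divisor class rational, and we do this by moving the curve.

Several ingredients come from earlier work. The use of equal-measure
partitions and sampling inequalities follows \cite{BRV,EMO}. Nodes and
measures confined to curves occur in Kane~\cite{Kane} and in Ehler and
Gr\"ochenig~\cite{EG}. Prescribing jets in a linear system is the
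generalized-Jacobian method of Moret-Bailly~\cite{MB}, whose theorem gives
totally real points without a bound on their degree. Our monodromy argument
follows the pattern of the study of normal functions by Andr\'e~\cite{Andre}.

Section~\ref{sec:obstruction} establishes the lower bounds, including
Theorem~\ref{thm:main}(2). Section~\ref{sec:real} constructs real designs on
complete intersection curves of small genus.

Section~\ref{sec:orbits} deforms these designs into Galois orbits and proves
Theorems~\ref{thm:main}(1) and~\ref{thm:existence}.
Section~\ref{sec:applications} deduces Theorem~\ref{thm:sphere}, gives further
examples, and states a problem on the fields that can occur.

\section{Albanese sums and arithmetic obstructions}\label{sec:obstruction}

The sum of a Galois-stable set in the Albanese variety is constrained by
$A(\Q)$. When \eqref{eq:A} fails, the design equations determine part of this
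sum up to an exponentially small error. We first fix notation and then
compare these two facts.

\subsection{Arithmetic notation}\label{subsec:notation}

Let $\Pi_t$ be the space of restrictions to $Z$ of real polynomials of degree
at most $t$. Since $V$ is smooth and irreducible, $Z$ is Zariski dense in $V$
and dense in $V(\R)$. Compactness gives $V(\R)=Z$.

The coordinates $x_1,\ldots,x_M$ are thus regular at every real point of $V$,
so their ideal of denominators has no real zero. Take rational generators of
this ideal of one large degree, and sum their squares. After a Veronese
embedding we obtain a linear form $X_0$ without zeros on $Z$ such that every
$X_0x_i$ is a linear form. Let $H$ be the divisor of $X_0$ on $V$. A polynomial
of degree at most $s$ is then $F/X_0^s$ for a form $F$ of degree $s$.

For an abelian variety $J$ over $\R$, the group $J(\R)^0$ is a compact torus
containing $2J(\R)$. Its first homology is $H_1(J(\C),\Z)^+$, the part fixed by
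complex conjugation. Characters take values in $\R/\Z$.

We identify a closed point with the sum of its geometric points. Fix a closed
point $P_0$ of $U$ of degree $m$. Each point of $A(\Q)$ has a positive multiple
which is the image of a zero-cycle of degree zero over $\Q$: represent the
point over a finite extension and take the trace. By the Mordell--Weil
theorem, we may therefore fix a finite set $\Sigma$ of closed points of $V$,
containing $P_0$ and at least one other point, such that $\alb(\Xi)$ has finite
index in $A(\Q)$. Here $\Xi$ is the group of degree-zero cycles over $\Q$
supported on $\Sigma$. Consequently
\begin{equation}\label{eq:closure}
 A'\subset\overline{\alb(2\Xi)}.
\end{equation}
We write $|\Sigma|$ for the number of geometric points of $\Sigma$. The letters
$C,c$ denote positive constants independent of $t$ and $N$.

\subsection{The two lower bounds}

The first bound is classical.

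\begin{lemma}\label{lem:fisher}
If $\mu$ has support $Z$, every $t$-design has at least $ct^d$ points.
\end{lemma}

\begin{proof}
If $p\in\Pi_{\lfloor t/2\rfloor}$ vanishes on the design, then
$\int p^2d\mu=0$, so $p=0$. Some $d$ coordinates are algebraically independent
on $U$, and hence $\dim\Pi_{\lfloor t/2\rfloor}\geq ct^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The kernel in \eqref{eq:A} is a rational subspace. If it is nonzero, there is
a nontrivial character $\psi$ of $T$ such that $\psi\circ a$ lifts to a
real-analytic function $\lambda\colon Z\to\R$. The form $d\lambda$ is the
restriction of a nonzero holomorphic $1$-form on $V$. Such a form is not the
differential of a rational function, so $\lambda$ is not a polynomial on $Z$.

Choose an even integer $q>0$ with $qA(\Q)\subset A'$. Let $X\subset Z$ be
Galois-stable, with $|X|=N$. The cycle $mX-NP_0$ has degree zero and is
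defined over $\Q$. Applying $\psi$ to $q\alb(mX-NP_0)\in A'$ gives
\begin{equation}\label{eq:integer}
 qm\sum_{x\in X}\lambda(x)+N\theta\in\Z,
\end{equation}
where $\theta\in\R$ represents $\psi(q\alb(mz_0-P_0))$.

Since $\lambda$ is nonconstant, there is a positive continuous probability
density $w_0$ for which
\[
 \kappa=qm\int_Z\lambda w_0+\theta
\]
is a quadratic irrational. Let $p_0=1,p_1,p_2,\ldots$ be a basis of $\Q[U]$.
Inductively choose a continuous function $u_j$, orthogonal to
$\lambda,p_0,\ldots,p_{j-1}$, such that
\[
 \sup|u_j|\leq2^{-j-1}\min w_0,\qquad
 \int_Zp_j\,(w_0+u_1+\cdots+u_j)\in\Q.
\]
This is possible because $\lambda,p_0,\ldots,p_j$ are linearly independent.
The density $w_0+\sum_ju_j$ defines an admissible measure $\mu$ with the same
value of $\kappa$.

The function $\lambda$ extends holomorphically to a neighborhood of $Z$ in
$\C^M$, and $Z$ is polynomially convex. By the Bernstein--Walsh
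theorem~\cite{Siciak}, $\lambda$ is within $Ce^{-ct}$ of $\Pi_t$ in the uniform
norm. If $X$ is a $t$-design, \eqref{eq:integer} therefore gives
\[
 \frac cN\leq\operatorname{dist}(N\kappa,\Z)\leq CNe^{-ct}.
\]
The left inequality is Liouville's. The assertion follows after decreasing
$c$.
\end{proof}

\section{Constructions of real designs on curves of small genus}\label{sec:real}

In this section $\mu$ is any probability measure whose density lies between
two positive constants. Let $T_*$ be either the trivial group or, if
\eqref{eq:A} holds, the torus $T$. Let $\Omega$ consist of the pull-backs to
$Z$ of the invariant $1$-forms on $T_*$. In both cases these invariant forms
inject into $H^1(Z,\R)$. We assume $t\geq t_0$, where $t_0$ depends only on $Z$,
and put
\[
 E=d\Pi_t\oplus\Omega,\qquad \|\alpha\|=\int_Z|\alpha|\,d\mu.
\]

Write a permitted $N$ as $4n+r$ with $0\leq r\leq3$. Then $m\mid n$, and $r=0$
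unless $P_0$ is a rational point. A list $(y_1,\ldots,y_n)\in Z^n$ is
\emph{balanced} if
\begin{gather}
 4\sum_{i=1}^np(y_i)+r\,p(P_0)=N\int_Zp\,d\mu\qquad(p\in\Pi_t),
 \label{eq:bal1}\\
 \alb\Bigl(2\sum_{i=1}^ny_i-\frac{2n}mP_0\Bigr)\text{ has image }0\text{ in }T_*.
 \label{eq:bal2}
\end{gather}
The factors $4$ and $2$ will keep divisor classes in the correct real
components. The multiplicities are removed in Section~\ref{sec:orbits}.

Suppose each $y_i$ lies on a given smooth arc. The list is \emph{flexible} if
no nonzero $\alpha\in E$ vanishes on the tangent lines at all but two of the
indices $i$. Equivalently, the system \eqref{eq:bal1}--\eqref{eq:bal2} on the
product of the arcs stays submersive when any two variables are frozen. This
is an open condition on the points and tangent lines.

\begin{lemma}\label{lem:separate}
Let $\Theta$ be a smooth map on a product of one-dimensional submanifolds of
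$Z$. Suppose that its differential at $y$ stays surjective when any two
variables are frozen. Then the fiber through $y$ contains lists arbitrarily
near $y$ whose entries are distinct and avoid a given finite set.
\end{lemma}

\begin{proof}
Near $y$ the fiber is a manifold, and its projection to any two factors is a
submersion. Each of the finitely many excluded coincidences therefore defines
a closed nowhere dense subset.
\end{proof}

\subsection{A sampling inequality}

We use two published results. The first is the Bernstein inequality of Berman
and Ortega-Cerd\`a~\cite{BOC}: on a smooth compact real algebraic variety,
\begin{equation}\label{eq:bernstein}
 \|\nabla p\|_{L^1}\leq C\deg(p)\,\|p\|_{L^1}
\end{equation}
for every polynomial $p$, where $\nabla$ is the tangential gradient. The second
is the partition theorem of Gigante and Leopardi~\cite{GL}: a connected Ahlfors
$d$-regular probability space can be partitioned, for every large $L$, into $L$
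sets of measure $1/L$ and diameter at most $CL^{-1/d}$.

Using intrinsic balls in $Z$, set
\[
 \alpha^*(x)=\sup_{B(x,1/t)}\bigl(|\alpha|+t^{-1}|\nabla\alpha|\bigr).
\]

\begin{lemma}\label{lem:sampling}
For $\alpha=dp+\omega\in E$, one has $\|dp\|+\|\omega\|\leq C\|\alpha\|$ and
\begin{equation}\label{eq:sampling}
 \int_Z\alpha^*d\mu\leq C\|\alpha\|,\qquad
 \sup|\alpha|\leq Ct^d\|\alpha\|,\qquad
 \max p-\min p\leq Ct^{d-1}\|\alpha\|.
\end{equation}
\end{lemma}

\begin{proof}
Pairing with harmonic $1$-forms bounds the cohomology class of $\alpha$ by
$C\|\alpha\|$. This class determines $\omega$ in the fixed finite-dimensional
space $\Omega$. Thus every $C^j$ norm of $\omega$ is at most $C_j\|\alpha\|$, and
$\|dp\|\leq C\|\alpha\|$.

Since $U$ is smooth and affine, finitely many polynomial vector fields span
all tangent spaces of $Z$. Each raises degrees by a bounded amount. Applying
\eqref{eq:bernstein} repeatedly to the derivatives of $p$ along these fields
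gives $\int|\nabla^j\alpha|\,d\mu\leq C_jt^j\|\alpha\|$. The rescaled Sobolev
inequality gives
\[
 \alpha^*(x)\leq Ct^d\sum_{j=0}^{d+2}t^{-j}\int_{B(x,2/t)}|\nabla^j\alpha|\,d\mu.
\]
Integration in $x$ proves the first bound in \eqref{eq:sampling}. The second
follows from
\begin{equation}\label{eq:point}
 |\alpha(y)|\leq Ct^d\int_{B(y,1/t)}\alpha^*d\mu.
\end{equation}
For the third, apply \eqref{eq:point} to $dp$ and integrate along a minimizing
geodesic. A given point is within $1/t$ of such a geodesic for a set of times
of length at most $2/t$.
\end{proof}

\subsection{Balanced lists on a grid}

\begin{proposition}\label{prop:grid}
There are constants $C_1,C_2$ such that the following holds for each permitted
$N\geq C_1t^d$. For some integer $k$ with $|\Sigma|<k\leq C_2t$, there are real
forms $F_1,\ldots,F_{d-1}$ of degree $k$, vanishing on $\Sigma$, and a flexible
balanced list on their common zero set in $Z$. At each point of the list the
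differentials of the $F_j$ on $Z$ are independent.
\end{proposition}

\begin{proof}
We will choose constants $0<\delta\leq\varepsilon\leq1$, with $\delta$ rational,
and then choose $C_1$. Put $h=\delta/t$. For each $(d-1)$-subset $I$ of
$\{1,\ldots,M\}$, choose $\theta_I\in\R$, with all $\theta_I$ algebraically
independent over $\Q$, and define
\[
 \cG_I=\{z\in Z:x_i(z)\in\theta_I+h\Z\text{ for all }i\in I\}.
\]

\emph{The arcs.} Write $n=dL+\rho$ with $0\leq\rho<d$. For large $C_1$, partition
$Z$ into cells $\Delta_1,\ldots,\Delta_L$ of measure $1/L$ and diameter at most
$h$, and choose $z_\nu\in\Delta_\nu$. On a ball of fixed radius about $z_\nu$, some
set $J_\nu$ of $d$ coordinates is a chart. These charts and their inverses can
be chosen with uniformly bounded $C^2$ norms.

For $j\in J_\nu$, define an arc $\gamma_{\nu j}(u)$, $|u|\leq\varepsilon/t$, in
this chart. Its $j$th coordinate is $x_j(z_\nu)+u$. Its coordinates indexed by
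$I=J_\nu\setminus\{j\}$ are the elements of $\theta_I+h\Z$ nearest to those of
$z_\nu$. Thus the arc lies in $\cG_I$. Repeat $\rho$ of the arcs of the first cell,
and list all the arcs as $\gamma_1,\ldots,\gamma_n$.

For $x\in\Delta_\nu$, the arc $\gamma_{\nu j}$ is within $C\varepsilon/t$ of $x$. If
$\varepsilon$ is small, it follows that
\begin{equation}\label{eq:compare}
 \bigl|\alpha(\gamma_{\nu j}'(u))-\alpha_x(\partial_j)\bigr|
 \leq C\varepsilon\,\alpha^*(x).
\end{equation}

\emph{The moment map.} On the cube $\|u\|_\infty\leq\varepsilon/t$, define a map to
$E^*$ by
\[
 \Phi(u)(\alpha)=\frac1n\sum_{i=1}^n\int_0^{u_i}\alpha(\gamma_i'(s))\,ds.
\]
Average \eqref{eq:compare} over each cell and use Lemma~\ref{lem:sampling} and
$\sum_j|\alpha_x(\partial_j)|\geq c|\alpha_x|$. After fixing $\varepsilon$ small, we
obtain a constant $c_1>0$, independent of $\delta$, such that throughout the cube
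\begin{align}
 \frac1n\sum_i|\alpha(\gamma_i'(u_i))|&\geq2c_1\|\alpha\|,\label{eq:lower}\\
 \frac1n\sum_i|\alpha(\gamma_i'(u_i))-\alpha(\gamma_i'(0))|&\leq c_1\|\alpha\|.
 \label{eq:variation}
\end{align}
By duality, \eqref{eq:lower} says that every $e\in E^*$ equals $D\Phi(0)v$ for
some $v$ with $\|v\|_\infty\leq\|e\|/(2c_1)$. Inequality \eqref{eq:variation} says
that $\|D\Phi(u)-D\Phi(0)\|\leq c_1$.

Suppose $\|e\|<c_1\varepsilon/t$. Start at $u=0$, and repeatedly add such a vector
$v$ for the residual $e-\Phi(u)$. Each step at least halves the residual, and
the steps have total length at most $\|e\|/c_1$. They therefore converge to an
interior point with $\Phi(u)=e$.

\emph{The target.} Condition \eqref{eq:bal1} for $y_i=\gamma_i(u_i)$ asks that
$\Phi(u)(dp)=e(dp)$, where, for $\int p\,d\mu=0$,
\[
 e(dp)=-\frac1n\sum_ip(\gamma_i(0))-\frac r{4n}p(P_0).
\]
Compare the first $dL$ terms with the means of $p$ over their cells. Their
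total is at most $C(\delta/t)\|dp\|$ in absolute value. By \eqref{eq:sampling},
the boundedly many remaining terms contribute at most $Ct^{d-1}\|dp\|/n$.

At $u=0$, the element of $T_*$ in \eqref{eq:bal2} has a lift $\tau$ of bounded norm
to the Lie algebra. Condition \eqref{eq:bal2} holds if
$\Phi(u)(\omega)=e(\omega):=-\omega(\tau)/(2n)$ for $\omega\in\Omega$. Altogether,
\[
 \|e\|\leq\frac Ct\Bigl(\delta+\frac{t^d}n\Bigr).
\]
Choose $\delta$ small and then $C_1$ large, so that $\|e\|<c_1\varepsilon/t$. We
obtain a balanced list. Each term of \eqref{eq:lower} is at most
$Ct^d\|\alpha\|/n$, so for large $C_1$ the list is flexible. If $d=1$, the proof is
complete.

\emph{The equations.} An arc in $\cG_I$ meets $\cG_{I'}$ in a finite set when
$I'\neq I$. Otherwise, by analyticity, some coordinate would be constant on the
arc with value in $\theta_{I'}+h\Z$. But a point of the arc whose moving
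coordinate is rational is algebraic over $\Q(\theta_I)$, a contradiction. By
Lemma~\ref{lem:separate}, we may assume that each $y_i$ lies in only one
$\cG_I$ and lies outside $\Sigma$.

Let $Q_I$ be a one-variable polynomial whose roots are simple and are the
points of $\theta_I+h\Z$ in a fixed interval containing all coordinates of $Z$.
Its degree is at most $Ct$. For $I=\{i_1<\cdots<i_{d-1}\}$, put
\[
 Q_{I,j}=Q_I(x_{i_j}),\qquad G_I=\sum_jQ_{I,j}^2,\qquad
 f_j=\sum_IQ_{I,j}\prod_{I'\neq I}G_{I'}.
\]
Each $f_j$ vanishes on all the arcs. At a point of the list in $\cG_I$, the
differential $df_j$ is a nonzero multiple of $dx_{i_j}$. These differentials are
independent on $Z$, and their common kernel is the tangent line of the arc.

Finally, let $G$ be a fixed form vanishing on $\Sigma$ and nowhere else on $Z$;
a sum of squares of equations for $\Sigma$ will do. Take $F_j=GX_0^sf_j$, with a
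sufficiently large common $s\leq Ct$.
\end{proof}

\subsection{A family of smooth curves}

Suppose $d\geq2$. Since $k>|\Sigma|$, the ideal sheaf of $\Sigma$ is generated by
forms of degree $k-1$. By Bertini's theorem, general forms of degree $k$ through
$\Sigma$ cut smooth complete intersections in $V$. Those of positive dimension
are geometrically connected.

Replace $F_1,\ldots,F_{d-2}$ by nearby general rational forms through $\Sigma$.
They define a smooth surface $S$ over $\Q$; if $d=2$, then $S=V$. Let $\cB$ be the
$\Q$-vector space of forms of degree $k$ through $\Sigma$, and put
\[
 \Gamma_b=S\cap\{b=0\},\qquad H_b=H|_{\Gamma_b}\qquad(b\in\cB).
\]
Let $\cB^\circ$ be the Zariski open set on which $\Gamma_b$ is a smooth curve, and
let $g$ be its genus. If $d=1$, take $\cB=\cB^\circ$ to be a point and
$\Gamma_b=V$.

\begin{proposition}\label{prop:family}
After increasing $C_1$, there is a nonempty open ball $O\subset\cB^\circ(\R)$ such
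that every $\Gamma_b$, $b\in O$, carries a flexible balanced list of $n$ distinct
points, and
\begin{equation}\label{eq:genus}
 n>2g+(t+1)\deg H_b.
\end{equation}
\end{proposition}

\begin{proof}
The arcs through the list in Proposition~\ref{prop:grid} vary smoothly with the
forms $F_j$. By flexibility and the implicit function theorem, a flexible
balanced list persists under small changes of all these forms. Choose $S$
accordingly, and choose $O$ near $F_{d-1}$. Lemma~\ref{lem:separate} makes the
entries distinct. By adjunction,
\[
 \deg H_b=k^{d-1}H^d,\qquad 2g-2=\bigl(K_V+(d-1)kH\bigr)\cdot(kH)^{d-1}.
\]
Hence the right side of \eqref{eq:genus} is at most $Ct^d$. The bound $k\leq C_2t$
does not change when $C_1$ is increased.
\end{proof}

\section{Constructions of orbit designs}\label{sec:orbits}

We first show that a real design on $\Gamma_b$ can be deformed into an orbit
design once $b$ and the divisor class of the design are rational. We then find
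such classes by a monodromy argument.

\subsection{Prescribed traces in a linear system}

For a divisor $D$ on a curve, $\cL(D)$ denotes its Riemann--Roch space.

\begin{lemma}\label{lem:linear}
Let $\Gamma$ be a smooth projective geometrically connected curve of genus $g$
over $\Q$, and let $H>0$ be a divisor over $\Q$. Let $f_1,\ldots,f_s\in\cL(tH)$ be
defined over $\Q$. Suppose that $D$ is a sum of $N\geq2g+(t+1)\deg H$ distinct real
points outside $H$, that $D$ is linearly equivalent to a divisor over $\Q$, and
that every $\sum_{y\in D}f_j(y)$ is rational. Then there is a closed point of
degree $N$, all of whose conjugates are real, with the same sums.
\end{lemma}

\begin{proof}
Write $D=D_1+\dv\phi$, where $D_1$ is defined over $\Q$ and has support disjoint
from $H$, and $\phi$ is defined over $\R$. Then $\phi$ is a unit along $H$. The
residue theorem gives
\begin{equation}\label{eq:residue}
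 \sum_{y\in D}f_j(y)=\sum_{y\in D_1}f_j(y)
 -\sum_{P\in\operatorname{supp}H}\operatorname{res}_P\Bigl(f_j\frac{d\phi}\phi\Bigr),
\end{equation}
where the sum over $D_1$ is taken with multiplicities.

Let $R$ be the finite $\Q$-algebra of functions on the scheme $(t+1)H$. The
residues depend only on the image of $\phi$ in $R\otimes\R$, which we call its jet.
Write $R=R_0\oplus\mathfrak n$, with $R_0$ \'etale and $\mathfrak n$ the
nilradical. A unit is uniquely $u\exp(\ell)$, with $u\in R_0^\times$ and
$\ell\in\mathfrak n$, and the same holds after extension to $\R$. The residue sum in
\eqref{eq:residue} is independent of $u$ and is a linear function of $\ell$ defined
over $\Q$. Prescribing the left sides therefore confines $\ell$ to an affine
subspace over $\Q$. It follows that the jet of $\phi$ is a limit of rational jets
giving the same sums.

Since $\deg(D_1-(t+1)H)\geq2g$, the Riemann--Roch theorem shows that
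$\cL(D_1)\to R$ is surjective. Hence there is $\phi_1\in\cL(D_1)$ over $\Q$,
arbitrarily near $\phi$, giving the same sums. If it is near enough,
$D_1+\dv\phi_1$ still consists of $N$ distinct real points outside $H$.

The system $|D_1-(t+1)H|$ has no base points. Choose $\psi\in\cL(D_1-(t+1)H)$ over
$\Q$ such that $D_1+\dv\psi$ is disjoint from $D_1+\dv\phi_1$. The map
$\phi_1/\psi\colon\Gamma\to\mathbb P^1$ then has degree $N$. Its fiber over $-v$ is
\[
 D_v=D_1+\dv(\phi_1+v\psi).
\]
The jet of $\phi_1+v\psi$ does not depend on $v$, so every $D_v$ has the prescribed
sums. For small real $v$, its points are real and distinct. By Hilbert's
irreducibility theorem~\cite[Chapter~9]{Lang}, the $v\in\Q$ for which $D_v$ is
irreducible over $\Q$ are dense in $\R$. Choose a small one.
\end{proof}

\subsection{Density of rational divisor classes}

Let $J_b$ be the Jacobian of $\Gamma_b$. Over the ball $O$ we identify the lattices
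$H_1(\Gamma_b(\C),\Z)^+$ with one lattice $\Lambda$ of rank $g$. This identifies every
$J_b(\R)^0$ with $(\Lambda\otimes\R)/\Lambda$, and its characters with
$\operatorname{Hom}(\Lambda,\Z)$. Put
\[
 W=\ker\bigl(H_1(\Gamma_b(\C),\C)\to H_1(V(\C),\C)\bigr).
\]
Conjugation reverses the intersection form, so $\Lambda$ is isotropic. By Riemann's
bilinear relations, for each $\chi\in\operatorname{Hom}(\Lambda,\Z)$ there is a unique
holomorphic form $\omega_{\chi,b}$ whose periods on $\Lambda$ are given by $\chi$.

Fix a nonzero cycle $\xi\in2\Xi$. It is the boundary of a conjugation-invariant class
$\gamma\in H_1(\Gamma_b(\C),\Sigma;\Z)$, which we transport over $O$. Then
\begin{equation}\label{eq:character}
 \chi([\xi])=\int_\gamma\omega_{\chi,b}\pmod\Z.
\end{equation}

\begin{lemma}\label{lem:monodromy}
If $\chi$ does not vanish on $\Lambda\cap W$, then $b\mapsto\int_\gamma\omega_{\chi,b}$ is
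not constant on any nonempty open subset of $O$.
\end{lemma}

\begin{proof}
The hypothesis gives $W\neq0$, and so $d\geq2$. We work over $\C$. The system $\cB$
embeds the blow-up $\widetilde S$ of $S$ along $\Sigma$, and the exceptional curves
$E_P$ become lines. By the Lefschetz hyperplane theorem,
$H_1(\widetilde S)=H_1(S)=H_1(V)$. Choose a general pencil in $\cB$. It is a
Lefschetz pencil whose base locus avoids the $E_P$. Let $Y\to\mathbb P^1$ be its
total space, and let $\Gamma$ be a smooth fiber. Each $E_P$ is a section.

We use the following facts of Lefschetz theory \cite[Chapters~2--3]{Voisin}. The
vanishing cycles span $W$ and are conjugate up to sign under monodromy. One has
$H_1(\Gamma,\C)=W\oplus W^\perp$, and the monodromy is trivial on $W^\perp$ and
irreducible on $W$. Since $W\neq0$, singular fibers exist and no vanishing cycle is
null-homologous. Every singular fiber is therefore irreducible.

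\emph{Step 1: no invariant class in $H_1(\Gamma,\Sigma;\C)$ has boundary $\xi$.} By
duality, such a class would give an invariant class in
$H^1(\Gamma\setminus\Sigma,\C)$ with residues $\pm\xi$. Remove the singular fibers and
the $E_P$ from $Y$. The result $Y^\circ$ is a fiber bundle over a space homotopy
equivalent to a graph, so the invariant class extends to $H^1(Y^\circ,\C)$. Its
residues along the removed curves give a relation
\[
 \sum_P\xi_P[E_P]+\beta[\Gamma]=0\quad\text{in }H^2(Y,\C).
\]
Intersection with the pull-back of $H$ gives $\beta=0$. Intersection with $E_P$ then
gives $\xi_P=0$ for every $P$, a contradiction.

\emph{Step 2: the monodromy closure contains translations.} Transport $\Lambda$ and
$\gamma$ to $\Gamma$ along a path in the connected space $\cB^\circ(\C)$. Let $\cM$ be
the Zariski closure of the monodromy group on $H_1(\Gamma,\C)\oplus\C\gamma$. The
image of $\gamma$ in $H_1(S,\Sigma;\C)$ is invariant, and $H_1(S,\C)$ injects into this
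group. Thus $\sigma\gamma-\gamma\in W$ for all $\sigma\in\cM$.

The kernel of the action of $\cM$ on $H_1(\Gamma,\C)$ consequently consists of the
translations $\gamma\mapsto\gamma+w$, with $w$ in an invariant subspace of $W$. If that
subspace were zero, $\cM$ would have a faithful semisimple representation and would be
reductive. The submodule $H_1(\Gamma,\C)$ would then have an invariant complement,
contrary to Step~1. By irreducibility, $\cM$ contains the translations by all $w\in W$.

\emph{Step 3: the period identity.} Suppose that the integral equals a constant $c_0$
on a nonempty real open set. Let $e_1,\ldots,e_g$ be a basis of $\Lambda$, and let
$\omega_1,\ldots,\omega_g$ be a local holomorphic frame of the holomorphic forms. The
assumption is equivalent to
\[
 \det\begin{pmatrix}
 \bigl(\int_{e_j}\omega_i\bigr)_{i,j}&\bigl(\int_\gamma\omega_i\bigr)_i\\[3pt]
 (\chi(e_j))_j&c_0
 \end{pmatrix}=0.
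\]
This holomorphic identity continues along every path in $\cB^\circ(\C)$. On $\Gamma$ it
therefore holds with $(e_j,\gamma)$ replaced by $(\sigma e_j,\sigma\gamma)$ for every
monodromy transformation $\sigma$. It is polynomial in $\sigma$, so it holds for all
$\sigma\in\cM$.

The transported lattice $\Lambda$ is still isotropic, so the upper left block is
invertible. Step~2 now gives $\int_{\gamma+w}\omega_\chi=c_0$ for every $w\in W$. Hence
$\int_w\omega_\chi=0$. Taking $w\in\Lambda\cap W$ gives $\chi(w)=0$, contrary to the
hypothesis.
\end{proof}

\begin{proposition}\label{prop:dense}
There is $b_0\in O$ with the following property. If $\eta\in J_{b_0}(\R)^0$ and
$\alb(\eta)\in A'$, then $2\eta$ lies in the closure of the classes of $2\Xi$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:monodromy} and the Baire category theorem, we can choose $b_0$ such
that \eqref{eq:character} is nonzero for every $\chi$ that does not vanish on
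$\Lambda\cap W$. Let $\chi$ be a character trivial on the classes of $2\Xi$. It must
then vanish on $\Lambda\cap W$.

The map $H_1(\Gamma_{b_0}(\C),\Z)\to H_1(A(\C),\Z)$ is surjective by the Lefschetz
theorem, and its kernel consists of the integral classes in $W$. For
$x\in H_1(A(\C),\Z)^+$, choose a lift $y$ and put $\psi(x)=\chi(y+\overline y)$. This
is independent of the lift. It defines a character $\psi$ of $A(\R)^0$ with
\[
 \psi\circ\alb=2\chi.
\]
The character $\psi$ is trivial on $\alb(2\Xi)$, and hence on $A'$ by
\eqref{eq:closure}. Therefore $\chi(2\eta)=\psi(\alb\eta)=0$. A closed subgroup of a
torus is the intersection of the kernels of the characters trivial on it, which proves
the proposition.
\end{proof}

\subsection{The orbit designs}

Let $\Pi_t^0$ be the subspace of $\Pi_t$ on which the integral vanishes. For $b\in O$
and a list $y$ of any length $N'$ in $\Gamma_b(\R)$, put
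\[
 \Theta_b(y)=\Bigl(\Bigl[\sum_iy_i\Bigr],\ p\mapsto\sum_ip(y_i)\Bigr)
 \in\operatorname{Pic}^{N'}_{\Gamma_b}(\R)\times(\Pi_t^0)^*.
\]
The list satisfies the design equations exactly when the second component is zero.

\begin{lemma}\label{lem:submersion}
If $y$ has at least $n$ distinct entries, the differential of $\Theta_b$ at $y$ stays
surjective when any two variables are frozen.
\end{lemma}

\begin{proof}
A covector on the target is a pair $(\omega,p)$, with $\omega$ a real holomorphic form on
$\Gamma_b$ and $p\in\Pi_t^0$. Suppose it annihilates all but two partial derivatives.
Then $\omega+dp$ vanishes at $n-2$ or more distinct points. Its poles are bounded by
$(t+1)H_b$, so if it is nonzero it has at most $2g-2+(t+1)\deg H_b$ zeros. By
\eqref{eq:genus}, $\omega+dp=0$ on $\Gamma_b$.

Thus $p$ has no poles on $\Gamma_b$, and both $dp|_{\Gamma_b}$ and $\omega$ vanish. Since
$\Gamma_b$ carries a flexible list, $dp=0$ on $Z$. Hence $p=0$.
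\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We may assume $t\geq t_0$. Apply Section~\ref{sec:real} with $T_*=T$, and choose $b_0$ by
Proposition~\ref{prop:dense}. Let $y_1,\ldots,y_n$ be a balanced list of distinct points
on $\Gamma_{b_0}$, and put
\[
 D=4\sum_iy_i+rP_0,\qquad
 \eta=\Bigl[2\sum_iy_i-\frac{2n}mP_0\Bigr]\in J_{b_0}(\R)^0.
\]
By \eqref{eq:bal1}, the $N$ points of $D$, counted with multiplicity, satisfy the design
equations. By \eqref{eq:bal2}, $\alb(\eta)\in A'$. Moreover,
\[
 \Bigl[D-\frac NmP_0\Bigr]=2\eta.
\]

Apply Lemma~\ref{lem:submersion} and the implicit function theorem with parameter $b$.
There are neighborhoods $O'$ of $b_0$ and $\mathcal N$ of $2\eta$ in
$(\Lambda\otimes\R)/\Lambda$ with the following property. For $b\in O'$ and
$\zeta\in\mathcal N$, there is a list $D'$ on $\Gamma_b$, near $D$, which satisfies the
design equations and has $[D'-(N/m)P_0]=\zeta$. It still has at least $n$ distinct
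entries.

By Proposition~\ref{prop:dense}, some $\xi'\in2\Xi$ has class in $\mathcal N$ at $b_0$.
This class varies continuously with $b$, so it lies in $\mathcal N$ for a rational
$b\in O'$. The curve $\Gamma_b$ is now defined over $\Q$, and we obtain a solution $D'$
linearly equivalent to the rational divisor $(N/m)P_0+\xi'$.

Lemmas~\ref{lem:submersion} and~\ref{lem:separate} make all $N$ entries of $D'$ distinct
without changing its class or its moments. Apply Lemma~\ref{lem:linear} to $\Gamma_b$,
$H_b$, and the monomials of degree at most $t$. Their sums are rational because $\mu$ is
admissible, and the degree hypothesis follows from \eqref{eq:genus}. We obtain a closed
point of degree $N$ whose conjugates lie in $V(\R)=Z$ and form a $t$-design.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
The sum of a rational polynomial over a Galois orbit is rational, which proves necessity.

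For sufficiency, fix $t\geq t_0$. Since $\mu$ has support $Z$, its functional on $\Pi_t$
is positive on every nonzero nonnegative function. It therefore lies in the interior of
the cone of positive functionals. The functionals given by positive continuous densities
form a dense convex subset of this cone, and so include its interior. We may thus replace
$\mu$ by a measure with positive continuous density and the same moments through degree
$t$.

Apply Section~\ref{sec:real} with $T_*$ trivial and with a large $N$ divisible by $4m$.
Choose a rational $b\in O$, and form $D$ as in the preceding proof. Torsion points are
dense in $J_b(\R)^0$. By Lemma~\ref{lem:submersion}, there is a nearby solution $D'$ for
which $[D'-(N/m)P_0]$ has finite order $\nu$. The list $\nu D'$ satisfies the design
equations, has at least $n$ distinct entries, and is linearly equivalent to
$(\nu N/m)P_0$. Separate its entries by Lemmas~\ref{lem:submersion}
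and~\ref{lem:separate}, and apply Lemma~\ref{lem:linear}.
\end{proof}

\section{Homogeneous spaces and further examples}\label{sec:applications}

We now check condition \eqref{eq:A} on the classical spaces and on some varieties that
are not rational.

\subsection{Spheres, groups, and Grassmannians}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Take $U=\{x_0^2+\cdots+x_d^2=1\}$. Its projective closure is a smooth quadric with a
rational point, so $A=0$ and $m=1$. The moments with an odd exponent vanish, and
\[
 \int_{S^d}\prod_ix_i^{2\beta_i}\,d\mu
 =\frac{\prod_i(2\beta_i-1)!!}{\prod_{0\leq j<|\beta|}(d+1+2j)}\in\Q.
\]
Apply Theorem~\ref{thm:main}(1), and let $K$ be the residue field of the resulting closed
point.
\end{proof}

Represent Grassmannians by projection matrices, and use real and imaginary parts of
complex entries as coordinates.

\begin{corollary}\label{cor:homogeneous}
Let $Z$ be $SO(n)$, $U(n)$, $SU(n)$, or a real or complex Grassmannian, with its invariant
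probability measure, and let $d=\dim Z\geq1$. There is a constant $C$ such that orbit
$t$-designs with $N$ points exist for all $t\geq1$ and $N\geq Ct^d$.
\end{corollary}

\begin{proof}
In each case $Z$ is the real locus of a smooth affine $\Q$-variety with a rational point,
homogeneous under a connected linear group. The variety is unirational over $\C$, so
$A=0$. The integral on $\Pi_t$ is the unique functional which sends $1$ to $1$ and
annihilates all derivatives along the Lie algebra. These linear conditions are defined
over $\Q$, so the moments are rational. Theorem~\ref{thm:main}(1) applies.
\end{proof}

\subsection{Curves and surfaces that are not rational}

Admissible measures exist on every $Z$, by the successive perturbations used in
Section~\ref{sec:obstruction}.

For $k\geq3$, the surface $x^{2k}+y^{2k}+z^{2k}=1$ is of general type. Its projective
closure is a smooth surface in $\mathbb P^3$, so $A=0$. Every admissible measure on it
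therefore has orbit $t$-designs of every size $N\geq Ct^2$.

The two curves
\[
 y^2=1-x^4\qquad\text{and}\qquad y^2=1-x^6
\]
lie on opposite sides of the dichotomy. The first has genus one, and the Albanese map
identifies its real locus with the circle $A(\R)^0$. Thus \eqref{eq:A} holds, and orbit
designs exist with any $N\geq Ct$ points.

The second maps by $(x,y)\mapsto(-x^2,y)$ to the elliptic curve $y^2=u^3+1$, which has
only six rational points. The real circle of this elliptic curve is therefore a quotient
of $T$. The image of $Z$ in it is the arc $-1\leq u\leq0$, so \eqref{eq:A} fails. For some
admissible measure, every Galois-stable $t$-design on this curve has exponentially many
points. Real $t$-designs with $O(t)$ points, counted with multiplicity, exist for the same
measure by Proposition~\ref{prop:grid}.

\subsection{The fields of optimal designs}

Hilbert's theorem supplies the field in Theorem~\ref{thm:sphere} without placing it in any
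special class. On the circle, regular polygons attain the optimal order with cyclotomic
coordinates. It is not clear whether this persists in higher dimension.

\begin{problem}
Let $d\geq2$. Are there spherical $t$-designs on $S^d$ with $O_d(t^d)$ points whose
coordinates lie in an abelian, or at least a solvable, extension of $\Q$?
\end{problem}

\end{document}
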